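\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sch}{\operatorname{sc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Homoclinic orbits and chaos for delay differential\\ equations with unimodal feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class of delay differential equations with unimodal feedback, Benedek and
Krisztin found a parameter threshold at which the leading unstable set of a
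stationary point changes its limit behavior. We treat the threshold itself, which
they left open. There the unstable set contains either a homoclinic orbit or a
connection to a periodic orbit. For the limiting equation with feedback $\xi^k$,
$1<k\le2$, we determine exactly which case occurs.

As a consequence, the Mackey--Glass type equation
$y'(t)=-ay(t)+b\frac{y^k(t-1)}{1+y^n(t-1)}$ has chaotic dynamics for every $k>1$
and suitable $a,b,n$. For $k=2$, every $a\in[\frac{\pi}{\sqrt3},\frac{5\pi}{3\sqrt3})$
and every sufficiently large $n$, there is an open interval of values $b$ for which
the equation has symbolic dynamics, infinitely many periodic orbits and positive
topological entropy. The proofs are not computer-assisted.
\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the equation
\begin{equation}\label{Ef}\tag{$E_f$}
y'(t)=-ay(t)+bf(y(t-1)),
\end{equation}
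where $a,b>0$ and $f$ is unimodal. The main example is
\begin{equation}\label{proto}
y'(t)=-ay(t)+b\,\frac{y^k(t-1)}{1+y^n(t-1)},\qquad n>k.
\end{equation}
For $k=1$ this is the equation of Mackey and Glass \cite{MG}. For $k>1$ it describes a
population with an Allee effect; the case $k=2$ was explored in \cite{Mor}.

Monotone feedback excludes chaos \cite{MPS2}. A single hump can produce it, as
Lani-Wayda \cite{LW} proved for a specially designed nonlinearity. For \eqref{proto} the
evidence has been numerical \cite{HLM,Mor}, and the lack of a proof for $k=1$ and $k=2$ is
pointed out in \cite{BKSZ}. Ignatenko \cite{Ig} constructed homoclinic orbits for other
unimodal nonlinearities, without the spectral condition that leads to chaos.

We follow the approach of \cite{BKV,BKSZ,BK}, in which smooth equations
\begin{equation}\label{Efn}\tag{$E_{f_n}$}
y'(t)=-a_ny(t)+bf_n(y(t-1))
\end{equation}
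are compared, for large $n$, with a discontinuous limiting equation
\begin{equation}\label{Eg}\tag{$E_g$}
x'(t)=-cx(t)+dg(x(t-1)),\qquad d>c>0.
\end{equation}
The hypotheses are the following.
\begin{enumerate}
\item[$(C_g)$] The function $g:[0,\infty)\to[0,1]$ vanishes on $(1,\infty)$ and is $C^1$ on
$[0,1]$. Moreover $g(0)=g'(0)=0$, $g(1)=1$, and $\xi g'(\xi)>g(\xi)$ for $0<\xi\le1$.
\item[$(C_{f_n})$]
\begin{itemize}
\item[(a)] $a_n\to c$. Each $f_n:[0,\infty)\to[0,1)$ is $C^1$, with $f_n(0)=0$ and $f_n'>0$ on
$(0,1/2]$. Outside any neighborhood of $1$, $f_n\to g$ and $f_n'\to g'$ uniformly.
\item[(b)] Each $f_n$ is $C^2$ on $(0,\infty)$, and there is a $\zeta_n$ with $f_n'>0$ on
$(0,\zeta_n)$ and $f_n'<0$ on $(\zeta_n,\infty)$.
\end{itemize}
\end{enumerate}
They hold for \eqref{proto} with $k>1$ and $g(\xi)=\xi^k$ on $[0,1]$.

Let $C=C([-1,0],\R)$ with the maximum norm. We write $u_t(s)=u(t+s)$ for segments,
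$\hat\xi\in C$ for the constant $\xi$, and $\phi\ll\psi$ if $\phi<\psi$ everywhere on $[-1,0]$.

We first recall the results of Benedek and Krisztin \cite{BK}. Equation \eqref{Eg} has
one equilibrium $\xi_1$ in $(0,1]$. Up to translation, there is one solution $x^+:\R\to\R$
that is strictly increasing near $-\infty$ and tends to $\xi_1$ there. Its orbit
$W^{u,+}(\hat\xi_1)$ is the upper branch of the leading unstable set of $\hat\xi_1$. There
are times $t_1$ and $t_2>t_1+1$ such that
\begin{equation}\label{shape}
\begin{gathered}
(x^+)'>0\ \text{ on }(-\infty,t_1],\qquad x^+(t_1)=1,\qquad x^+>1\ \text{ on }(t_1,t_2),\\
x^+(t_2+s)=e^{-cs}\quad\text{for }0\le s\le1.
\end{gathered}
\end{equation}
For large $n$, equation \eqref{Efn} has an equilibrium $\xi_{1,n}$ with a corresponding
branch $W^{u,+}(\hat\xi_{1,n})$. Theorem 1.1 of \cite{BK} provides a threshold
$d^*=d^*(c)>c$. If $d<d^*$, then $x^+(t)\to0$ as $t\to\infty$. If $d>d^*$, then $x^+$ keeps
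returning to the level $1$. Theorem 1.2 of \cite{BK} carries this over to \eqref{Efn} with
$b=b_n\to d\neq d^*$. The case $d=d^*$ is left open in \cite{BK}, where it is named as a
possible source of chaos.

The closest results on that case known to us were announced in conference abstracts.
Pham \cite{Ph} states that, for $g(\xi)=\xi^2$, the solution $x^+$ oscillates about $\xi_1$
at the threshold, and reports a computer-assisted proof that it is homoclinic when
$c\le1.64$. Krisztin \cite{Kr} announces homoclinic orbits for \eqref{proto} in some cases.

Let $\lambda_0>0$ be the real root of
\begin{equation}\label{char}
\lambda+c=d^*g'(\xi_1)e^{-\lambda},
\end{equation}
where $\xi_1$ belongs to $d=d^*$, and let $\lambda_1$ be the root with
$\pi<\Im\lambda_1<2\pi$. For $k>1$ put
\[
\Omega_k=\sqrt{k^2-1},\qquad \Theta_k=2\pi-\arccos\frac1k,\qquad c_k=\frac{\Theta_k}{\Omega_k}.
\]
If $g(\xi)=\xi^k$, then $\Re\lambda_1$ has the sign of $c-c_k$; see Section \ref{sec2}. Note that
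$c_2=5\pi/(3\sqrt3)\approx3.02$.

Our first result adds the critical case to Theorem 1.1 of \cite{BK}.

\begin{theorem}\label{thm1}
Assume $(C_g)$ and let $d=d^*(c)$.
\begin{itemize}
\item[(A)] We have $x^+(t)<1$ for all $t>t_2$, and one of the following holds.
\begin{itemize}
\item[(H)] $W^{u,+}(\hat\xi_1)$ is homoclinic, that is, $x^+(t)\to\xi_1$ as $t\to\infty$.
\item[(P)] $W^{u,+}(\hat\xi_1)$ connects $\hat\xi_1$ to a nonconstant periodic orbit of minimal
period less than $2$.
\end{itemize}
Case (H) occurs for all sufficiently small $c$. Case (P) occurs if $\Re\lambda_1>0$.
\item[(B)] Let $g(\xi)=\xi^k$ on $[0,1]$.
\begin{itemize}
\item[(i)] If $1<k\le2$, then (H) holds if and only if $c\le c_k$.
\item[(ii)] If $k>2$, then (H) holds for $c\le\pi/\Omega_k$, and (P) holds for $c>c_k$.
\end{itemize}
\end{itemize}
\end{theorem}

The second result locates, for each smooth equation, the first parameter at which the
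connection to $\hat0$ is lost, and identifies what replaces it.

\begin{theorem}\label{thm2}
Assume $(C_g)$ and $(C_{f_n})(a)$, and let $d_0\in(c,d^*)$. There is a sequence $b_n^*\to d^*$
such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(A)] For every $b\in[d_0,b_n^*)$, $W^{u,+}(\hat\xi_{1,n})$ connects $\hat\xi_{1,n}$ to $\hat0$.
\item[(B)] For $b=b_n^*$, $W^{u,+}(\hat\xi_{1,n})$ is homoclinic, or it connects $\hat\xi_{1,n}$ to a
nonconstant periodic orbit of minimal period less than $2$.
\begin{itemize}
\item[(i)] If $\Re\lambda_1>0$, it connects $\hat\xi_{1,n}$ to a periodic orbit.
\item[(ii)] If $\Re\lambda_1<0$ and (H) holds, it is homoclinic.
\end{itemize}
\end{itemize}
\end{theorem}

The third result shows that the homoclinic orbit generates chaos under Shilnikov's
condition
\begin{equation}\label{S}\tag{S}
-\lambda_0<\Re\lambda_1<0.
\end{equation}
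No genericity hypothesis is needed. An \emph{upcrossing} of a level $\zeta$ by a function $y$
is a time $s$ with $y(s)=\zeta$ and $y'(s)>0$.

\begin{theorem}\label{thm3}
Assume $(C_g)$, $(C_{f_n})(a)(b)$, (H) and \eqref{S}. For every sufficiently large $n$ and every
integer $m\ge2$ there are $\theta\in(0,1)$, $L>0$ and a neighborhood $\mathcal U$ of
$(a_n,b_n^*)$ such that, for all $(a,b)\in\mathcal U$, equation \eqref{Ef} with $f=f_n$ has the
following properties.
\begin{itemize}
\item[(i)] For each $\sigma\in\{1,\dots,m\}^{\Z}$ there is a bounded positive solution on $\R$ whose
upcrossings of $\zeta_n$ form an increasing sequence $(s_j)_{j\in\Z}$ with
\begin{equation}\label{code}
|s_j-s_{j-1}-L-\sigma_j\theta|\le\theta/4\qquad(j\in\Z).
\end{equation}
If $\sigma$ is periodic, the solution can be chosen periodic. In particular, there are
infinitely many periodic orbits.
\item[(ii)] There is a compact invariant set on which the time-one map has topological entropy
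at least $(\ln m)/(L+m+1)$.
\end{itemize}
\end{theorem}

All hypotheses can be verified for \eqref{proto}.

\begin{corollary}\label{cor}
For every $k>1$ there is an interval $I_k$ of positive length with the following property.
If $a\in I_k$ and $n$ is sufficiently large, then \eqref{proto} has a homoclinic orbit for
$b=b_n^*$. For all $b$ in an open interval around $b_n^*$ it has infinitely many periodic
orbits and positive topological entropy. One can take
\[
I_k=\Big[\frac{c_k}{\sqrt2},c_k\Big)\quad\text{for }1<k<2,\qquad
I_2=\Big[\frac{\pi}{\sqrt3},\frac{5\pi}{3\sqrt3}\Big),
\]
and, for $k>2$, an interval with right endpoint $\pi/\Omega_k$.
\end{corollary}

To our knowledge, this is the first proof of chaos in the family \eqref{proto}. The case
$k=1$ lies outside $(C_g)$ and is not covered. We give no explicit bound for $n$, and we do
not claim that the chaotic set is attracting. For $k>2$, the range $\pi/\Omega_k<c\le c_k$ in
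Theorem \ref{thm1} remains undecided.

The proofs have three parts. First, at the threshold the solution stays in the region of
monotone feedback after one excursion, so the Poincar\'e--Bendixson theorem of
Mallet-Paret and Sell \cite{MPS2} applies. Second, periodic limit sets must be excluded.
This is a problem of the same kind as Wright's conjecture \cite{BJ}. We solve it with a
nonlinear Wirtinger inequality, proved by a device going back to Sz.-Nagy \cite{SzN}, and
with a multiplier of the type used in Popov's frequency criterion. Third, the mechanism
for chaos is that of Shilnikov \cite{Sh}. We realize it by gluing copies of the homoclinic
solution, in the spirit of Lin's method \cite{Lin}. The gluing needs two coefficients to be
nonzero. We show that this is automatic for unimodal feedback, by using the discrete
Lyapunov functionals of \cite{MPS1} for positive and for negative feedback in turn.

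Section \ref{sec2} lists the known facts that we use. Section \ref{sec3} deals with monotone
feedback and excludes periodic solutions. Section \ref{sec4} studies the unstable sets near the
threshold. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorem
\ref{thm3} in Section \ref{sec6}. Section \ref{sec7} treats the examples.

\section{Preliminaries}\label{sec2}

Solutions of \eqref{Ef} are continuous functions satisfying
\begin{equation}\label{voc}
y(t)=e^{-a(t-\tau)}y(\tau)+b\int_\tau^te^{-a(t-s)}f(y(s-1))\,ds\qquad(\tau\le t),
\end{equation}
and similarly for \eqref{Eg}. By \eqref{voc}, ordered solutions remain ordered as long as their
values lie in an interval where the nonlinearity increases.

Let $\beta_0>a>0$. We use standard facts on $u'(t)=-au(t)+\beta_0u(t-1)$; see \cite{DGLW,KWW}.
The roots of $\lambda+a=\beta_0e^{-\lambda}$ are simple and depend continuously on $(a,\beta_0)$. They
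are $\lambda_0>0$ and pairs $\lambda_j,\overline{\lambda_j}$, $j\ge1$, with
\[
(2j-1)\pi<\Im\lambda_j<2j\pi,\qquad \lambda_0>\Re\lambda_1>\Re\lambda_2>\cdots\to-\infty .
\]
A solution either decays faster than every exponential as $t\to\infty$, or equals
$\Re(Ae^{\lambda_jt})+o(e^{t\Re\lambda_j})$ for some $j\ge0$, with a nontrivial first term.

If $g(\xi)=\xi^k$, then \eqref{char} reads $\lambda+c=kce^{-\lambda}$. Writing $\lambda_1=-\mu+i\nu$, we get
\begin{equation}\label{munu}
c-\mu=kce^{\mu}\cos\nu,\qquad \nu^2=\Psi(\mu):=k^2c^2e^{2\mu}-(c-\mu)^2 .
\end{equation}
The function $\Psi$ increases on $[0,\infty)$ if $kc\ge1$. Since $\pi<\nu<2\pi$, it follows that $\mu>0$
for small $c$ and $\mu<0$ for large $c$. Also, $\mu=0$ forces $\nu=\Theta_k$ and $c=c_k$. Thus
$\Re\lambda_1$ has the sign of $c-c_k$.

Let $\sch(\phi)$ be the number of sign changes of $\phi\in C\setminus\{0\}$. Consider
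\begin{equation}\label{lin}
u'(t)=-au(t)+\beta(t)u(t-1)\qquad(t>t_0)
\end{equation}
with a continuous coefficient $\beta$.

\begin{proposition}\label{prop:sc}
Let $u$ solve \eqref{lin}, with $u_t\ne0$ for all $t\ge t_0$.
\begin{itemize}
\item[(i)] \textup{(\cite[Theorem 2.1]{MPS1})} Suppose that $\beta\ge0$ on $[t_0,t]$ and $m$ is even, or
that $\beta\le0$ on $[t_0,t]$ and $m$ is odd. Then $\sch(u_{t_0})\le m$ implies $\sch(u_t)\le m$.
\item[(ii)] \textup{(\cite[Lemma VI.3]{KWW})} If $\beta$ lies between two positive constants and
$\sch(u_{t_0})\le2$, then there is a $K$ with $\|u_{t-1}\|\le K\|u_t\|$ for all large $t$.
\end{itemize}
\end{proposition}

The following consequence is of a familiar kind.

\begin{proposition}\label{prop:decay}
Let $u$ solve \eqref{lin}, where $\beta>0$ and $\beta(t)\to\beta_0>a$ as $t\to\infty$. Suppose that
$u_{t_0}\ne0$ and $\sch(u_{t_0})\le2$. If $\alpha<\Re\lambda_1$, then $e^{-\alpha t}u(t)\not\to0$ as $t\to\infty$.
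\end{proposition}

\begin{proof}
Since $\beta>0$, no segment of $u$ vanishes. If $e^{-\alpha t}u(t)\to0$, there are $s_i\to\infty$ with
$\|u_{s_i+t}\|\le e^{\alpha t}\|u_{s_i}\|$ for all $t\ge0$. By Proposition \ref{prop:sc}(ii), the functions
$u(s_i+\cdot)/\|u_{s_i}\|$ are uniformly bounded on compact subsets of $[-2,\infty)$. By \eqref{lin}, a
subsequence converges locally uniformly on $[-1,\infty)$ to a solution $v$ of the equation with
coefficient $\beta_0$. For $t\ge0$,
\[
\|v_0\|=1,\qquad \|v_t\|\le e^{\alpha t},\qquad \|v_t\|\le K\|v_{t+1}\|,\qquad \sch(v_t)\le2 .
\]
Hence $v$ has a leading term $\Re(Ae^{\lambda_jt})$ with $j\ge2$. As $\Im\lambda_j>3\pi$, some segment
of $v$ has at least three sign changes, a contradiction.
\end{proof}

For $\kappa>0$ we introduce a condition on $(a,b,f)$.
\begin{enumerate}
\item[$(M_\kappa)$] $f$ is $C^1$ on $[0,\kappa]$, $f(0)=0$, and $f'>0$ on $(0,\kappa]$. There is a
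$\xi\in(0,\kappa)$ such that $bf(s)<as$ on $(0,\xi)$, $bf(s)>as$ on $(\xi,\kappa]$, and $bf'(\xi)>a$.
\end{enumerate}
Under $(C_g)$, the triple $(c,d,g)$ satisfies $(M_\kappa)$ for every $\kappa\in(\xi_1,1]$.

Let $z^d:[0,\infty)\to(0,\infty)$ be the solution of \eqref{Eg} with $z^d(t)=e^{-ct}$ on $[0,1]$. By
\eqref{shape}, $x^+(t_2+t)=z^d(t)$ for $t\ge0$. Apart from \eqref{shape}, which is
\cite[Proposition 4.1]{BK}, we need the following from that paper.

\begin{proposition}\label{prop:BK}
\begin{itemize}
\item[(i)] \textup{(\cite[Propositions 3.3, 3.4 and Section 4]{BK})} Under $(M_\kappa)$, equation \eqref{Ef}
has exactly one solution on $(-\infty,0]$ with $\xi\le y(t)\le y(0)=\kappa$. It has positive derivative
and tends to $\xi$ as $t\to-\infty$.
\item[(ii)] \textup{(\cite[Propositions 5.3, 5.4]{BK})} Assume $(C_g)$. The set of $d>c$ for which $z^d<1$ on
$(0,\infty)$ and $z^d(t)\to0$ is the interval $(c,d^*)$. If $d>d^*$, then $z^d(t)=1$ for some $t>1$.
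\end{itemize}
\end{proposition}

\section{Results on monotone feedback}\label{sec3}

We use Theorems 2.1 and 7.1 of \cite{MPS2}. They concern a bounded solution $y$ of \eqref{Ef} with
$f\in C^1$ and $f'>0$, and state the following. Either the limit set $\omega(y)$ is a nonconstant periodic
orbit, or every solution in $\omega(y)$ has only equilibria in its $\alpha$- and $\omega$-limit sets. The
map $\phi\mapsto(\phi(0),\phi(-1))$ is injective on $\omega(y)$. A nonconstant periodic solution has, per
minimal period, one interval of strict increase and one of strict decrease.

\begin{proposition}\label{prop:PB}
Assume $(M_\kappa)$, and let $y:[-1,\infty)\to(0,\kappa]$ be a solution of \eqref{Ef} that does not tend to $0$.
\begin{itemize}
\item[(i)] Each segment of $y-\xi$ changes sign or vanishes identically, and $\inf y>0$.
\item[(ii)] Either $y(t)\to\xi$, or $\omega(y)$ is the orbit of a nonconstant periodic solution $p$. In
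the second case the minimal period is less than $2$, and $p-\xi$ has exactly two zeros per period.
\item[(iii)] If $y_0\ne\hat\xi$, $\sch(y_0-\hat\xi)\le2$, and the linearization at $\xi$ has
$\Re\lambda_1>0$, then the second case occurs.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose $y_t\le\hat\xi$ and $y_t\ne\hat\xi$. By \eqref{voc}, $y_{t+2}\le\hat s$ for some $s<\xi$. The solution
starting from $\hat s$ decreases to $0$, so $y$ tends to $0$, which is excluded. If $y_t\ge\hat\xi$ and
$y_t\ne\hat\xi$, then $y_{t+2}\ge\hat s$ for some $s>\xi$. The solution starting from $\hat s$ increases and
stays below $y(t+2+\cdot)$. It thus tends to an equilibrium in $(\xi,\kappa]$, but there is none. This proves
the first statement. Together with $y'\ge-ay$ it gives $y(t)\ge\xi e^{-a}$ for $t\ge1$.

(ii) After changing $f$ outside $[\inf y,\kappa]$ we may apply \cite{MPS2}. Part (i) applies to every solution
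in $\omega(y)$. If $\omega(y)$ is the orbit of a nonconstant periodic $p$, then $p-\xi$ has exactly two zeros
per period. By (i), consecutive zeros are less than $1$ apart, so the period is less than $2$.

Otherwise $\hat\xi\in\omega(y)$, and every solution $w$ in $\omega(y)$ tends to $\xi$ as $t\to\pm\infty$. Suppose
that $w$ is nonconstant. By backward uniqueness and the injectivity of the projection, the curve
$t\mapsto(w(t),w(t-1))$ is simple and misses $(\xi,\xi)$. At a zero $t$ of $w-\xi$, the derivative $w'(t)$ has
the sign of $w(t-1)-\xi\neq0$. So, by (i), the curve meets the ray $\{\xi\}\times(\xi,\infty)$ at a doubly infinite
sequence of times, always transversally and in the same direction. By the Jordan curve theorem, as for planar
flows, the successive intersection points are strictly monotone along the ray. They cannot tend to
$(\xi,\xi)$ in both time directions. Hence $\omega(y)=\{\hat\xi\}$.

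(iii) The function $u=y-\xi$ solves \eqref{lin} with $\beta(t)=b\int_0^1f'(\xi+su(t-1))\,ds$. If $u(t)\to0$,
then Proposition \ref{prop:decay} with $\alpha=0$ is violated.
\end{proof}

For periodic functions with a common period, let $\langle u\rangle$ be the mean value, and put
\[
\Cov(u,v)=\langle uv\rangle-\langle u\rangle\langle v\rangle,\qquad [u]=\Cov(u,u)^{1/2}.
\]

\begin{proposition}\label{prop:W}
If $Y$ is a positive $C^1$ function of period $2\pi/\Omega$, then
\[
\Omega\,[Y]\le\langle Y\rangle\,\big\langle(Y'/Y)^2\big\rangle^{1/2}.
\]
\end{proposition}

\begin{proof}
By scaling we may assume $\Omega=1$ and $\langle Y\rangle=1$. Let $M=\max Y$, $m=\min Y$ and
$W=(M-Y)(Y-m)\ge0$. In one period $Y$ runs through $[m,M]$ at least twice. Therefore
\[
\big\langle(Y'/Y)^2\big\rangle+\langle W\rangle\ge2\big\langle\sqrt W\,|Y'|/Y\big\rangle
\ge\frac2\pi\int_m^M\frac{\sqrt{(M-s)(s-m)}}{s}\,ds=M+m-2\sqrt{Mm}.
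\]
Since $\langle W\rangle=M+m-Mm-1-[Y]^2$, we obtain $\langle(Y'/Y)^2\rangle-[Y]^2\ge(1-\sqrt{Mm})^2\ge0$.
\end{proof}

The next result is the key to Theorem \ref{thm1}(B).

\begin{proposition}\label{prop:noper}
Let $k>1$ and $c>0$. Suppose that
\begin{equation}\label{Ev}
v'(t)+v(t)=v^k(t-c)
\end{equation}
has a positive nonconstant periodic solution $v$ with minimal period $P<2c$, such that $v-1$ has exactly
two zeros per period. Then $c>\pi/\Omega_k$. If $k\le2$, then $c>c_k$.
\end{proposition}

\begin{proof}
Put $q=v^k$, $\Omega=2\pi/P$ and $E=\langle(v')^2\rangle^{1/2}/\Omega>0$. Taking means and variances in
\eqref{Ev}, and using Jensen's inequality, we find
\begin{equation}\label{means}
\langle q\rangle=\langle v\rangle<1,\qquad [q]^2=[v]^2+\Omega^2E^2 .
\end{equation}

\textit{Step 1: $\Omega<\Omega_k$.} For $s>0$ let $\eta(s)=s^k-s+(k-1)/k$. Then
\[
k\eta(s)-\eta'(s)=k(s-1)(s^{k-1}-1)\ge0 .
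\]
The convex function $\eta$ has its minimum at some $s_0<1$, and the identity shows $\eta(s_0)>0$. So
$Y=\eta(\max\{v,s_0\})$ is a positive $C^1$ function with $|Y'|\le kY|v'|$ and
$\langle Y\rangle\le\langle\eta(v)\rangle=(k-1)/k$. Proposition \ref{prop:W} gives $[Y]\le(k-1)E$.

The difference $\eta(v)-Y$ is a nonincreasing function of $v$. By Chebyshev's integral inequality, for every
continuous increasing $F$,
\begin{equation}\label{cov}
\Cov(q-v,F(v))\le\Cov(Y,F(v))\le(k-1)E\,[F(v)].
\end{equation}
Next let $Z=q+1/(k-1)$. Young's inequality $kv^{k-1}\le(k-1)v^k+1$ gives $|Z'|\le(k-1)Z|v'|$. Hence, by
Proposition \ref{prop:W},
\[
[q]\le\big((k-1)\langle q\rangle+1\big)E<kE .
\]
Wirtinger's inequality gives $[v]\le E$. Now \eqref{means} and \eqref{cov} yield
\[
\Omega^2E^2=\Cov(q-v,q+v)<(k-1)(k+1)E^2 .
\]
Thus $\Omega<\Omega_k$, and $c>P/2>\pi/\Omega_k$.

For the rest of the proof let $k\le2$, and suppose that $c\le c_k$. Then $c\Omega<\Theta_k<2\pi$, so
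$\rho=P-c$ lies in $(0,P/2)$.

\textit{Step 2: $\rho<P/4$.} Let $\beta=(q-1)/(v-1)$, with $\beta=k$ where $v=1$. We claim that
\begin{equation}\label{betabound}
q-v+\tfrac14\ge0,\qquad 0<\beta\le2+\tfrac12\big(q-v+\tfrac14\big).
\end{equation}
Where $v\le1$, this follows from $q\ge v^2$ and $\beta\le k\le2$. Where $v>1$, we have $0\le q-v\le v(v-1)$, and
the upper bound for $\beta$ is equivalent to $(q-v)\frac{3-v}{2(v-1)}\le\frac98$. This is clear for $v\ge3$. For
$v<3$ the left side is at most $v(3-v)/2\le9/8$.

Suppose $\rho\ge P/4$. After a translation, one of the functions $u=\pm(v-1)$ is positive on $(0,l)$ and
nonpositive on $[l,P]$, where $0<l\le P/2$. The function $w(t)=e^tu(t)$ satisfies
\[
w(0)=0,\qquad w'(t)=e^{-\rho}\beta(t+\rho)w(t+\rho).
\]
For $t\in[0,l]$ we have $t+\rho\in[P/4,P]$. Also $w\le0$ on $[P/2,P]$. Integrate from $0$ to a point where $w$
attains its maximum over $[0,P]$, and divide by this maximum. With \eqref{means} and \eqref{betabound} we get
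\[
e^{\rho}\le\int_{P/4}^{P/2}\beta\le\frac P2+\frac P8\le\frac52\,\rho .
\]
This contradicts $e^\rho\ge e\rho$.

\textit{Step 3: An inequality for the Fourier coefficients.} Let $v=\sum v_me^{im\Omega t}$ and
$\vartheta=\Omega\rho=2\pi-c\Omega$. By Step 2, $0<\vartheta<\pi/2$. By \eqref{Ev}, the Fourier coefficients of $q$ are
$L_mv_m$, where
\[
L_m=(1+im\Omega)e^{-im\vartheta}.
\]
Inequality \eqref{cov} with $F(v)=q$ gives
\[
2[q]^2-2\Cov(v,q)\le2(k-1)E[q]\le(k-1)\big(kE^2+[q]^2/k\big).
\]
Moreover $\langle qv'\rangle=0$, that is, $\sum_{m\ge1}m\Im L_m\,|v_m|^2=0$. By Parseval's identity, for every
$\gamma\ge0$,
\begin{equation}\label{Qsum}
\sum_{m\ge1}Q_m|v_m|^2\le0,\quad
Q_m=\frac{k+1}{k}|L_m|^2-2\Re L_m-k(k-1)m^2-2\gamma m\Im L_m .
\end{equation}
Put $r=\Omega/\Omega_k<1$ and $D=(k+1)(1-r^2)$. Since $|L_m|^2=1+m^2\Omega^2$,
\[
Q_m=R_m+(k-1)\big((1-D)m^2-1\big),\qquad
R_m=\frac{|L_m-k|^2}{k}-2\gamma m\Im L_m\ge-k\gamma^2m^2 .
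\]

\textit{Step 4: For a suitable $\gamma$, all $Q_m$ are positive.} This will contradict \eqref{Qsum}. Let
$\vartheta_k=\arccos(1/k)=\arctan\Omega_k$ and $\delta=\vartheta-\vartheta_k=\Theta_k-c\Omega>0$. From $c\le c_k$ and
$\vartheta<\pi/2$ we obtain
\begin{equation}\label{delta}
r\Theta_k\ge\Theta_k-\delta>\frac{3\pi}{2},\qquad k\sin\delta<1,\qquad D\le\frac{2(k+1)\delta}{\Theta_k}.
\end{equation}
Further, $-\Im L_1\ge\sin\vartheta-\Omega_k\cos\vartheta=k\sin\delta$, and
$\arg L_2=\arctan(2\Omega)-2\vartheta$ with $\arctan(2\Omega)<2\vartheta_k$. Hence
\begin{equation}\label{L12}
R_1\ge k\sin^2\delta+2\gamma k\sin\delta,\qquad -\pi<\arg L_2<-2\delta .
\end{equation}

\textit{Case $\delta\le\pi/4$.} Take $\gamma=\Omega_k^2/(5k)$. As $\Theta_k>5$ and $\Omega_k^2\le3$,
\[
Q_1\ge\sin^2\delta-\tfrac25\Omega_k^2(\delta-\sin\delta)\ge\sin^2\delta-\delta^3/5>0 .
\]
By \eqref{delta}, $k\delta<\delta/\sin\delta<1.12$, and so $D<2(1.12+\delta)/(3\pi/2+\delta)<0.7$. By \eqref{L12},
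$R_2\ge0$, whence $Q_2>0$. Finally,
\[
k\gamma^2=(k-1)\frac{(k-1)(k+1)^2}{25k}\le0.18\,(k-1).
\]
So $Q_m\ge(k-1)(0.12\,m^2-1)>0$ for $m\ge3$.

\textit{Case $\delta>\pi/4$.} Take $\gamma=0$. We have $\Theta_k=\frac{3\pi}2+\arcsin\frac1k\le\frac{3\pi}2+\frac{\pi}{2k}$.
So \eqref{delta} gives $k<\sqrt2$, $r>3k/(3k+1)$, and
\[
D<\frac{(k+1)(6k+1)}{(3k+1)^2}\le\frac78 .
\]
Thus $Q_m>0$ for $m\ge3$. By \eqref{L12}, $Q_1>\frac12-(\sqrt2-1)>0$. Also by \eqref{L12}, $\Re L_2<0$, so
$R_2\ge k$ and $Q_2\ge1$.
\end{proof}

\section{Leading unstable sets near the threshold}\label{sec4}

In this section $(C_g)$ is assumed, and $z=z^{d^*}$. We first show that $z$ keeps away from the discontinuity
of $g$.

\begin{proposition}\label{prop:gap}
The solution $z$ does not tend to $0$. There is a $\kappa_0<1$ such that $z\le\kappa_0$ on $[1,\infty)$, and
$w\le\kappa_0$ for every solution $w:\R\to[0,1]$ of \eqref{Eg} with $d=d^*$.
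\end{proposition}

\begin{proof}
\textit{Step 1: $z\le1$, and $z$ does not tend to $0$.} For $d<d^*$ the functions $z^d$ have values in $[0,1]$,
where $g$ is continuous, and they are uniformly Lipschitz. By \eqref{voc} and uniqueness they converge to $z$ as
$d\uparrow d^*$. So $z\le1$. If $z<1$ on $(0,\infty)$, then $z(t)\not\to0$ by Proposition \ref{prop:BK}(ii).
If $z(\tau)=1$ for some $\tau>1$, then $z(\tau+t)\ge e^{-ct}=z(t)$ on $[0,1]$. By comparison,
$z(\tau+t)\ge z(t)$ for all $t\ge0$. Hence $z(j\tau)=1$ for all $j\ge1$, and again $z(t)\not\to0$.

\textit{Step 2: For $d=d^*$, no solution $w:[-1,\infty)\to[0,1]$ has $w(0)=1$ and $w(-1)>0$.} For such a
solution, \eqref{voc} gives $w>z$ on $(0,2]$. By Proposition \ref{prop:PB}(i), $m=\inf z>0$. Choose
$\varepsilon>0$ with $sg'(s)\ge(1+\varepsilon)g(s)$ on $[m,1]$. Then
\[
g(\theta s)\ge\theta^{1+\varepsilon}g(s)\qquad\text{whenever }m\le s\le\theta s\le1 .
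\]
Take $\theta_0>1$ with $w>\theta_0z$ on $[1,2]$. Let $\theta(t)=\theta_0e^{\eta(t-2)}$, where $\eta>0$ is so small that
\[
\theta_0e^{-\eta}>1,\qquad d^*g(m)\big(\theta_0^{\varepsilon}e^{-\eta(1+\varepsilon)}-1\big)>\eta .
\]
As $\theta z$ is unbounded, there is a first $t>2$ with $w(t)=\theta(t)z(t)$. At this time
\begin{align*}
0\ge(w-\theta z)'(t)&=d^*\big[g(w(t-1))-\theta(t)g(z(t-1))\big]-\eta\theta(t)z(t)\\
&\ge\theta(t)\Big[d^*g(m)\big(\theta_0^{\varepsilon}e^{-\eta(1+\varepsilon)}-1\big)-\eta\Big]>0,
\end{align*}
which is impossible.

\textit{Step 3: Conclusion.} Step 2, applied to translates of $z$, gives $z<1$ on $[1,\infty)$. If a solution
$w:\R\to[0,1]$ had $w(0)=1$, then $w'(0)=0$, hence $w(-1)>0$, contrary to Step 2. The solutions $\R\to[0,1]$
form a translation invariant set which is compact for locally uniform convergence. So they have a common upper
bound less than $1$. Every limit of translates $z(s_i+\cdot)$ with $s_i\to\infty$ is among them. Thus
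$\limsup_{t\to\infty}z(t)<1$.
\end{proof}

Now assume $(C_{f_n})(a)$ as well. Fix $d_0\in(c,d^*)$ and $d_1>d^*$. Fix $\kappa\in(\kappa_0,1)$ larger than the
equilibria $\xi_1$ of \eqref{Eg} for all $d\in[d_0,d_1]$. The zeros $0$ and $\xi_1$ of $dg(s)-cs$ are simple. Hence,
for large $n$, $(a_n,b,f_n)$ satisfies $(M_\kappa)$ for all $b\in[d_0,d_1]$. Let $x^d$ and $y^{n,b}$ be the
solutions of \eqref{Eg} and \eqref{Efn} given by Proposition \ref{prop:BK}(i), continued to $\R$. Their orbits
are $W^{u,+}(\hat\xi_1)$ and $W^{u,+}(\hat\xi_{1,n})$. Let $t_1(d),t_2(d)$ be the times in \eqref{shape} for $x^d$.

The following is a variant of \cite[Propositions 4.4, 4.5]{BK}.

\begin{proposition}\label{prop:conv}
\begin{itemize}
\item[(i)] The time $t_2(d)$ is continuous in $d$. For fixed $n$, $y^{n,b}$ is continuous in $b$, uniformly on
compact intervals.
\item[(ii)] Let $b_n\to d$, possibly along a subsequence. Suppose that $x^d-1$ has finitely many zeros in $[-1,T]$.
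Then $y^{n,b_n}\to x^d$ uniformly on $[-1,T]$. The derivatives converge uniformly on compact subsets of
$\{t\in[0,T]:x^d(t-1)\ne1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
On $(-\infty,0]$ all these solutions have values in $[0,\kappa]$ and are uniformly Lipschitz. The Arzel\`a--Ascoli
theorem and the uniqueness in Proposition \ref{prop:BK}(i) show that $x^d_0$ and $y^{n,b}_0$ are continuous in $d$
and $b$, and that $y_0^{n,b_n}\to x^d_0$.

Up to time $t_1+1$, $x^d$ solves an equation with a $C^1$ nonlinearity, namely any extension of $g|_{[0,1]}$. It
crosses $1$ transversally at $t_1$, and $t_2=t_1+1+c^{-1}\ln x^d(t_1+1)$. So (i) follows from continuous dependence.

For (ii), suppose that $y^{n,b_n}\to x^d$ uniformly on $[-1,\tau]$, where $0\le\tau\le T$. Then
$f_n(y^{n,b_n}(s))\to g(x^d(s))$ for all but finitely many $s\in[-1,\tau]$. By \eqref{voc} and dominated convergence,
the uniform convergence extends to $[-1,\tau+1]$. The statement on derivatives follows from the equations.
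\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
(A) By Proposition \ref{prop:gap}, $x^+(t)<1$ for $t>t_2$, and Proposition \ref{prop:PB} applies to $z(1+\cdot)$ with
$\kappa=1$. This gives the alternative between (H) and (P). The segment $z_1$ is strictly decreasing, so
Proposition \ref{prop:PB}(iii) gives (P) when $\Re\lambda_1>0$.

Suppose that (P) holds, with periodic solution $p$. Its period is less than $2$, so by Wirtinger's inequality
\[
\pi^2[p]^2\le\langle(p')^2\rangle+c^2[p]^2=(d^*)^2[g(p)]^2\le\big(d^*\max_{[0,1]}g'\big)^2[p]^2 .
\]
On the other hand, $z_1-\hat\xi_1$ changes sign, so $e^{-c}<\xi_1$. Hence
$d^*=c\xi_1/g(\xi_1)<ce^{-c}/g(e^{-c})$, which tends to $0$ with $c$. So (P) is impossible for small $c$.

(B) If $c>c_k$, then $\Re\lambda_1>0$ and (P) holds. Conversely, if (P) holds, then $v(t)=p(t/c)/\xi_1$ satisfies the
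hypotheses of Proposition \ref{prop:noper}. Thus $c>\pi/\Omega_k$, and $c>c_k$ if $k\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textit{Step 1: Definition of $b_n^*$, and part (A).} Let
\[
B_n=\big\{b\in[d_0,d_1]:\ y^{n,b}<\kappa\text{ on }[t_2(b)+1,\infty),\ \ y^{n,b}(t)\to0\text{ as }t\to\infty\big\}.
\]
A solution with a segment $\ll\hat\xi_{1,n}$ stays below $\xi_{1,n}$ afterwards and tends to $0$. So $B_n$ is open in
$[d_0,d_1]$ by Proposition \ref{prop:conv}(i).

If $d<d^*$, then $z^d\le z\le\kappa_0$ on $[1,\infty)$, and $z^d$ has a segment $\ll\hat\xi_1$. By Proposition
\ref{prop:conv}, $b_n\to d<d^*$ therefore implies $b_n\in B_n$ for large $n$, also along subsequences. If $d>d^*$,
apply Proposition \ref{prop:conv}(ii) up to the first time after $t_2(d)$ at which $x^d=1$. It shows that $d\notin B_n$
for large $n$. Consequently
\[
b_n^*=\min\big([d_0,d_1]\setminus B_n\big)
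\]
exists for large $n$ and tends to $d^*$. This proves (A).

From now on write $y^n=y^{n,b_n^*}$, $x^+=x^{d^*}$ and $t_i=t_i(d^*)$.

\textit{Step 2: The alternative in (B).} Letting $b\uparrow b_n^*$, we get $y^n\le\kappa$ on $[t_2(b_n^*)+1,\infty)$.
Suppose that, for infinitely many $n$, $y^n(s_n)=\kappa$ at some point $s_n$ of this interval. Since
$x^+\le\kappa_0<\kappa$ on $[t_2+1,\infty)$, Proposition \ref{prop:conv} gives $s_n\to\infty$. A subsequence of
$y^n(s_n+\cdot)$ then converges to a solution $w:\R\to[0,\kappa]$ of \eqref{Eg} with $d=d^*$ and $w(0)=\kappa$. This
contradicts Proposition \ref{prop:gap}.

So, for large $n$, $y^n<\kappa$ on that interval. As $b_n^*\notin B_n$, $y^n$ does not tend to $0$. Proposition
\ref{prop:PB}(ii) now gives the alternative. Note that the coefficients $a_n$ and $b_n^*f_n'(\xi_{1,n})$ of the
linearization tend to those of \eqref{char}.

\textit{Step 3: Part (B)(i).} The function $z-\xi_1$ has exactly one zero $s_0$ in $[0,1]$. It is simple, and
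$0<s_0<1$. Choose $\eta\in(0,s_0)$ with $z<\xi_1$ on $[1,1+\eta]$. By Proposition \ref{prop:conv}(ii), for large $n$
the function $y^n-\xi_{1,n}$ has exactly one sign change on $[t_2+\eta,t_2+1+\eta]$. Moreover $y^n\le\kappa'$ on
$[t_2+\eta,\infty)$, with some $\kappa'\in[\kappa,1)$ independent of $n$. For large $n$, $(M_{\kappa'})$ holds and
Proposition \ref{prop:PB}(iii) applies.

\textit{Step 4: Part (B)(ii).} Let $S(t)$ be the solution semigroup of the linearization of \eqref{Eg} at $\xi_1$. Put
$e_0(s)=e^{\lambda_0s}$ and $\eta=1/(4+4e^{\lambda_0})$. Since $\Re\lambda_1<0$, there is a $T\ge1$ such that
$\operatorname{dist}(S(T)\phi,\R e_0)\le\eta\|\phi\|$ for all $\phi\in C$.

Let $u=y^n-\xi_{1,n}$. By $(C_{f_n})(a)$ and Gronwall's inequality there are $\varepsilon,K>0$ such that, for all large
$n$, $\|u_t\|\le\varepsilon$ implies
\[
\|u_{t+s}\|\le K\|u_t\|\quad(0\le s\le T),\qquad \|u_{t+T}-S(T)u_t\|\le\eta\|u_t\| .
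\]
In that case $u_{t+T}=\alpha e_0+\phi$ with $\alpha\in\R$ and $\|\phi\|\le2\eta\|u_t\|$. If $t\ge t_2+3$, then $u_{t+T}$ has a
zero by Proposition \ref{prop:PB}(i). So $|\alpha|\le e^{\lambda_0}\|\phi\|$, and $\|u_{t+T}\|\le\frac12\|u_t\|$.

By (H) and Proposition \ref{prop:conv}(ii), there is a $t\ge t_2+3$ with $\|u_t\|\le\varepsilon$ for all large $n$.
Iterating the last estimate shows that $u$ tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

\textit{Step 1: The homoclinic solution.} For large $n$, $y^n$ is homoclinic by Theorem \ref{thm2}. Also
$\zeta_n\to1$. Indeed, let $\varepsilon>0$. For large $n$ we have $f_n'>0$ on $(0,1-\varepsilon]$, and
$f_n<f_n(1/2)$ on $[1+\varepsilon,\infty)$.

Outside $[0,t_2+2]$ we have $y^n\le\kappa<\zeta_n$. Inside this interval $x^+$ equals $1$ only at $t_1$ and $t_2$.
At these points $x^+(t_i-1)\ne1$, $(x^+)'(t_1)>0$ and $(x^+)'(t_2)=-c$. By Proposition \ref{prop:conv}(ii), for
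large $n$ the solution $y^n$ takes the value $\zeta_n$ exactly twice, with nonzero derivative. Moreover, the
linearization at $\xi_{1,n}$ satisfies \eqref{S}.

Fix such an $n$. Write $a,b,f,\xi,\zeta$ for $a_n,b_n^*,f_n,\xi_{1,n},\zeta_n$, and put $\beta_0=bf'(\xi)$. From now on
the $\lambda_j$ are the zeros of $\Delta(\lambda)=(\lambda+a)e^\lambda-\beta_0$. Thus
\[
\lambda_1=-\mu+i\nu,\qquad 0<\mu<\lambda_0,\qquad \theta:=\pi/\nu<1 .
\]
Let $h=y^n-\xi$, translated so that the upcrossing of $\zeta$ by $\xi+h$ is at $0$. Let $I\subset(0,\infty)$ be a compact
interval whose interior contains the closure of the range of $y^n$. Change $f$ outside $I$ so that $f\in C^2(\R)$ and
$f,f',f''$ are bounded. Then $\xi+u$ solves \eqref{Ef} if and only if $\mathcal Lu=N(u)$, where
\[
(\mathcal Lu)(t)=u'(t+1)+au(t+1)-\beta_0u(t),\qquad N(u)=b[f(\xi+u)-f(\xi)]-\beta_0u .
\]
Here $N(0)=N'(0)=0$ and $N''$ is bounded. Below, $K$ denotes various constants.

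Put $q=N'(h)$, so that $\beta_0+q=bf'(\xi+h)$. The equilibrium is hyperbolic, so $h$ decays exponentially as
$t\to\pm\infty$. Hence $q$ has the following property.
\begin{enumerate}
\item[$(*)$] $q$ is continuous, and $|q(t)|\le Ke^{-\eta|t|}$ for some $\eta>0$. The function $\beta_0+q$ is negative on a
bounded open interval and positive outside its closure.
\end{enumerate}
The reflected function $q(-\cdot)$ also has property $(*)$.

\medskip
\textit{Step 2: Bounded solutions of the variational equation.} Let $X$ be the fundamental solution of
$u'(t)=-au(t)+\beta_0u(t-1)$, with $X=0$ on $(-\infty,0)$ and $X(0)=1$. Then $|X(t)|\le Ke^{\lambda_0t}$, and $X(\cdot-1)$
has Laplace transform $1/\Delta$. Put
\[
G(t)=X(t-1)-e^{\lambda_0t}/\Delta'(\lambda_0).
\]
The residue expansion of $X$, see \cite{DGLW}, gives for all $t\in\R$ and each $\mu'\in(\mu,-\Re\lambda_2)$
\begin{equation}\label{G}
|G(t)|\le K\min\{e^{\lambda_0t},e^{-\mu t}\},\qquad
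\Big|G(t)-\Re\frac{2e^{\lambda_1t}}{\Delta'(\lambda_1)}\Big|\le Ke^{-\mu't}.
\end{equation}
For bounded continuous $\phi$, the convolution $G*\phi$ is the unique bounded solution of $\mathcal Lu=\phi$ on $\R$.

\begin{claim*}
Let $q$ be any function with property $(*)$. The bounded solutions of $\mathcal Lv=qv$ on $\R$ form a space of
dimension at most one. A nontrivial one satisfies $v(t)=O(e^{\lambda_0t})$ as $t\to-\infty$ and, for some $\mu'>\mu$,
\[
v(t)=\Re(A_ve^{\lambda_1t})+O(e^{-\mu't})\quad(t\to\infty),\qquad
A_v=\frac{2}{\Delta'(\lambda_1)}\int_\R e^{-\lambda_1s}q(s)v(s)\,ds\ne0 .
\]
\end{claim*}

\begin{proof}
We have $v=G*(qv)$. For $\alpha\in(-\mu,\lambda_0)$, convolution with $G$ preserves bounds of the form $Ke^{\alpha t}$ on $\R$.
Multiplication by $q$ allows one to change the exponent by up to $\eta$. Starting from $\alpha=0$, we obtain
$|v(t)|\le K_\alpha e^{\alpha t}$ for all $\alpha\in(-\mu,\lambda_0)$. Thus $e^{-\alpha s}q(s)v(s)$ is integrable for
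$-\mu-\eta<\alpha<\lambda_0+\eta$. The expansion at $+\infty$ now follows from \eqref{G} with $\mu'<\mu+\eta$.

Let $\tilde v(t)=e^{-\lambda_0t}v(t)$. By the definition of $G$ there is a number $\alpha_v$, linear in $v$, with
\[
|\tilde v(t)-\alpha_v|\le K\int_{-\infty}^t|q\tilde v| .
\]
So $\tilde v(t)\to\alpha_v$ as $t\to-\infty$. By Gronwall's inequality, $\alpha_v=0$ implies $v=0$. This proves the bound on
the dimension and the estimate at $-\infty$.

It remains to show that $A_v\ne0$ if $v\neq0$. As $\alpha_v\ne0$, $v$ has no zeros near $-\infty$. No segment of $v$ vanishes,
because $\beta_0+q$ has only two zeros and backward uniqueness holds. The function $v$ solves \eqref{lin} with
$\beta(t)=\beta_0+q(t-1)$, which is first positive, then negative, then positive. Apply Proposition \ref{prop:sc}(i) on these
three intervals, with $m=0$, $m=1$ and $m=2$ respectively. We get $\sch(v_t)\le2$ for all $t$. If $A_v=0$, then
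$v(t)=O(e^{-\mu't})$, contrary to Proposition \ref{prop:decay}.
\end{proof}

The Claim applies to $v=h'$. After integration it gives a number $A\ne0$ with
\begin{equation}\label{h}
h(t)=O(e^{\lambda_0t})\quad(t\to-\infty),\qquad h(t)=\Re(Ae^{\lambda_1t})+O(e^{-\mu't})\quad(t\to\infty).
\end{equation}
Also $|h|+|h'|+|q|\le Ke^{-\mu|t|}$.

\medskip
\textit{Step 3: The adjoint solution and a right inverse.} Let $\mathcal X$ be the Banach space of continuous functions
with $\|\phi\|_*=\sup_te^{\mu|t|/2}|\phi(t)|<\infty$, and let $(\cdot,\cdot)$ be the inner product of $L^2(\R)$. By \eqref{G}
and the equation $\mathcal L(G*\phi)=\phi$, the maps $\phi\mapsto G*\phi$ and $\phi\mapsto(G*\phi)'$ are bounded on
$\mathcal X$. So $T\phi=q\cdot(G*\phi)$ is compact on $\mathcal X$. It is also a Hilbert--Schmidt operator on
$L^2(\R)\supset\mathcal X$.

By the Claim, the kernel of $\mathrm{id}-T$ in $\mathcal X$ is spanned by $qh'\neq0$. The Fredholm alternative in $L^2$ gives a
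$\psi$ with $T^*\psi=\psi$ and $(\psi,\psi)=1$. For $\check\psi=\psi(-\cdot)$ and $\check q=q(-\cdot)$, this equation reads
$\check\psi=G*(\check q\check\psi)$. Thus $\check\psi$ is bounded and continuous, and $\mathcal L\check\psi=\check q\check\psi$. The
Claim, applied to $\check q$, yields
\begin{equation}\label{psi}
|\psi(t)|\le Ke^{-\mu|t|},\qquad B:=\int_\R e^{\lambda_1s}q(s)\psi(s)\,ds\ne0 .
\end{equation}
The range of $\mathrm{id}-T$ in $\mathcal X$ has codimension one and is orthogonal to $\psi$. It therefore equals
$\{\phi\in\mathcal X:(\psi,\phi)=0\}$. Let $J$ be a bounded right inverse of $\mathrm{id}-T$ on this subspace, and put
$\mathcal S\phi=G*J(\phi-(\psi,\phi)\psi)$. Then
\begin{equation}\label{Sop}
(\mathcal L-q)\mathcal S\phi=\phi-(\psi,\phi)\psi,\qquad
\|\mathcal S\phi\|_*+\|(\mathcal S\phi)'\|_*\le K\|\phi\|_* .
\end{equation}

\medskip
\textit{Step 4: Gluing copies of $h$.} Fix $m$. Let $L$ be large, put $\varepsilon=e^{-\mu L/4}$, and let
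$|\tilde a-a|+|\tilde b-b|<\varepsilon^5$. Let $p\ge1$, and let $\ell=(\ell_j)_{j\in\Z}$ be a $p$-periodic sequence in
$[L,L+m+1]$. Define $\tau_0=0$ and $\tau_j-\tau_{j-1}=\ell_j$. The constants below may depend on $m$, but not on
$L,p,\ell,j,\tilde a,\tilde b$.

With $\chi(t)=\min\{1,\max\{0,t\}\}$, let
\[
\chi_j(t)=\chi(t-\tau_j+L/2)-\chi(t-\tau_{j+1}+L/2).
\]
These functions form a partition of unity. We have $\chi_j(\tau_j+s)=1$ for $|s|\le L/2-1$, and $\chi_j(\tau_j+s)=0$ for
$|s|\ge L/2+m+2$. In particular,
\begin{equation}\label{weight}
e^{\mu|s|/2}\le K/\varepsilon\qquad\text{if }\chi_j(\tau_j+s)\ne0 .
\end{equation}
For $\gamma\in\{\mu/2,\mu\}$ and $t=\tau_j+s$,
\begin{equation}\label{sums}
\sum_{i\ne j}e^{-\gamma|t-\tau_i|}\le Ke^{-\gamma L+\gamma|s|},\qquad
\sum_{i,l:\ i\ne l}e^{-\gamma|t-\tau_i|-\gamma|t-\tau_l|}\le Ke^{-\gamma L}.
\end{equation}
The first bound is a geometric series. The second follows from it by choosing $\tau_j$ nearest to $t$.

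Let $W=(w_j)$ be a $p$-periodic sequence in $\mathcal X$ with $\|W\|=\max_j\|w_j\|_*\le\varepsilon$. Put
$u_j=(h+w_j)(\cdot-\tau_j)$ and $U=\sum_ju_j$; here the subscripts are indices, not segments. The function $U$ has period
$\tau_p$. Define
\begin{align*}
\mathcal E(W)&=N(U)-\sum_jN(u_j)+(a-\tilde a)\big(\xi+U(\cdot+1)\big)+(\tilde b-b)f(\xi+U),\\
\phi_j(W)&=N(h+w_j)-N(h)-qw_j+\big(\chi_j\mathcal E(W)\big)(\tau_j+\cdot).
\end{align*}
Suppose that
\begin{equation}\label{system}
w_j=\mathcal S\phi_j(W)\quad\text{and}\quad(\psi,\phi_j(W))=0\qquad\text{for all }j .
\end{equation}
Then $\mathcal Lu_j=N(u_j)+\chi_j\mathcal E(W)$ by \eqref{Sop}. Summing over $j$, we see that $\xi+U$ solves \eqref{Ef} with
parameters $\tilde a,\tilde b$.

We solve the first equation in \eqref{system}. The derivative of $N(U)-\sum_jN(u_j)$ with respect to $u_i$ is
$N'(U)-N'(u_i)$. Its modulus is at most $K\sum_{l\ne i}|u_l|$. Use \eqref{sums} with $\gamma=\mu$ for $W=0$, and with
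$\gamma=\mu/2$ for differences. This gives
\begin{equation}\label{Eest}
\sup_\R|\mathcal E(0)|\le K\varepsilon^4,\qquad
\sup_\R|\mathcal E(W)-\mathcal E(\tilde W)|\le K\varepsilon^2\|W-\tilde W\| .
\end{equation}
By \eqref{weight} and the boundedness of $N''$,
\[
\|\phi_j(0)\|_*\le K\varepsilon^3,\qquad \|\phi_j(W)-\phi_j(\tilde W)\|_*\le K\varepsilon\|W-\tilde W\| .
\]
For large $L$, the map $W\mapsto(\mathcal S\phi_j(W))_j$ is therefore a contraction of the ball $\|W\|\le\varepsilon$. Its fixed point
$W(\ell)$ satisfies
\begin{equation}\label{West}
\|w_j\|_*+\|w_j'\|_*\le K\varepsilon^3 .
\end{equation}
For fixed $W$, the last term of $\phi_j(W)$ is jointly continuous in $\ell$ and time, and is supported in a fixed compact
interval. So the contraction, and hence $W(\ell)$, depends continuously on $\ell$.

\medskip
\textit{Step 5: The reduced equations.} Let $F_j(\ell)=(\psi,\phi_j(W(\ell)))$. We show that
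\begin{equation}\label{reduced}
F_j(\ell)=\Re(ABe^{\lambda_1\ell_j})+o(\varepsilon^4)\qquad\text{as }L\to\infty,
\end{equation}
uniformly in $p,\ell,j,\tilde a,\tilde b$. By \eqref{Eest} and \eqref{West},
$\sup_\R|\phi_j(W(\ell))-\phi_j(0)|\le K\varepsilon^5$. So it suffices to consider $(\psi,\phi_j(0))$.

Put $r(s)=\sum_{i\ne j}h(s+\tau_j-\tau_i)$. By \eqref{sums}, the sum of the moduli of these terms is at most
$K\varepsilon^4e^{\mu|s|}$. Taylor's formula gives
\[
\phi_j(0)(s)=\chi_j(\tau_j+s)\big[q(s)r(s)+O(\varepsilon^8e^{2\mu|s|})+O(\varepsilon^5)\big].
\]
By \eqref{psi} and \eqref{weight}, the two error terms contribute $O(\varepsilon^5)$ to $(\psi,\phi_j(0))$.

Fix $s$. By \eqref{h}, the term of $r(s)$ with $i=j-1$ is $\Re(Ae^{\lambda_1(s+\ell_j)})+o(\varepsilon^4)$. The term with $i=j+1$ is
$O(e^{-\lambda_0L})$, which is $o(\varepsilon^4)$ because $\lambda_0>\mu$. The other terms add up to $O(\varepsilon^8)$. Thus
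\[
\varepsilon^{-4}\sup_{p,\ell,j}\big|\chi_j(\tau_j+s)r(s)-\Re(Ae^{\lambda_1(s+\ell_j)})\big|
\]
tends to $0$ for each $s$, and it is bounded by $Ke^{\mu|s|}$. Since $|\psi q|\le Ke^{-2\mu|s|}$, dominated convergence gives
\eqref{reduced}.

\medskip
\textit{Step 6: Periodic itineraries.} Since $AB\ne0$, the zeros of $t\mapsto\Re(ABe^{\lambda_1t})$ form an arithmetic
progression with difference $\theta$. Take $L$ to be a large zero. At the endpoints of each interval
\[
J_i=[L+i\theta-\theta/8,\ L+i\theta+\theta/8],\qquad i=1,\dots,m,
\]
this function has opposite signs and modulus at least $|AB|e^{-\mu(m+1)}\sin(\pi/8)\,\varepsilon^4$.

Let $\sigma\in\{1,\dots,m\}^\Z$ have period $p$. By \eqref{reduced}, if $L$ is large, $F_j$ has opposite signs on the two faces of
$J_{\sigma_1}\times\dots\times J_{\sigma_p}$ on which $\ell_j$ is extremal. The Poincar\'e--Miranda theorem gives a common zero of
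$F_1,\dots,F_p$ in this box. Then \eqref{system} holds, and $y=\xi+U$ is a periodic solution.

By \eqref{sums} and \eqref{West}, on the support of $\chi_j$ the function $y$ is within $K\varepsilon$ of $\xi+h(\cdot-\tau_j)$ in the
$C^1$ norm. Choose $c_0>0$ so that the set $\{|\xi+h-\zeta|\le2c_0\}$ consists of two compact intervals on which $|h'|\ge2c_0$.
For large $L$ we conclude that
\begin{equation}\label{trans}
y(\R)\subset I,\qquad |y'(t)|\ge c_0\ \text{ whenever }|y(t)-\zeta|<c_0 .
\end{equation}
In particular, $y$ solves the equation with the unmodified $f$. Moreover, $y$ has exactly one upcrossing $s_j$ within $\theta/16$
of each $\tau_j$, and no others. Hence \eqref{code} holds.

None of the conditions on $L$ depends on $\sigma$. Fix $L$, and let
$\mathcal U=\{(\tilde a,\tilde b):|\tilde a-a|+|\tilde b-b|<\varepsilon^5\}$.

\medskip
\textit{Step 7: Arbitrary itineraries and entropy.} Fix parameters in $\mathcal U$. Let $\mathcal Y$ be the set of solutions on $\R$
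that satisfy \eqref{trans}, and whose upcrossings satisfy $s_0=0$ and \eqref{code} for some $\sigma\in\{1,\dots,m\}^\Z$. This $\sigma$
is unique, because the windows in \eqref{code} for different symbols are at least $\theta/2$ apart.

The elements of $\mathcal Y$ are uniformly bounded in $C^2$, and their crossings are uniformly transversal. So $\mathcal Y$ is compact
for locally uniform convergence, and each $s_j$ is continuous on $\mathcal Y$. The map $y\mapsto\sigma$ is therefore continuous and has
closed image. By Step 6 the image contains all periodic sequences, so the map is onto. This proves (i).

If $y\in\mathcal Y$, then $y(s_j+\cdot)\in\mathcal Y$ for every $j$. With $R=L+m+1$, the invariant set
\[
\mathcal K=\{y_t:y\in\mathcal Y,\ t\in\R\}=\{y_t:y\in\mathcal Y,\ 0\le t\le R\}
\]
is thus compact. By uniform transversality there is a $\delta>0$, independent of $p$, with the following property. If two elements of
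$\mathcal Y$ differ by at most $\delta$ on $[-1,pR+1]$, then their upcrossings $s_1,\dots,s_p$ differ by at most $\theta/8$. They then
have the same symbols $\sigma_1,\dots,\sigma_p$. Hence $\mathcal K$ contains $m^p$ points that are $(\lceil pR\rceil+2,\delta)$-separated
under the time-one map. Letting $p\to\infty$ gives (ii). \qed

\section{Examples}\label{sec7}

Let $k>1$ and $g(\xi)=\xi^k$ on $[0,1]$. We first verify Shilnikov's condition.

\begin{proposition}\label{prop:S}
Condition \eqref{S} holds if $c_k/\sqrt2\le c<c_k$. For $k\ge2$ it holds if $\pi/\Omega_k\le c<c_k$.
\end{proposition}

\begin{proof}
In both cases $kc>\pi$ and $\mu=-\Re\lambda_1>0$. By \eqref{munu}, $\cos\nu<1/k$, so $\nu<\Theta_k$. Suppose that $\mu\ge\lambda_0$. The
function $\Psi$ in \eqref{munu} increases on $[0,\infty)$, and $\Psi(-\lambda_0)=0$. Hence
\begin{equation}\label{last}
\begin{aligned}
\Theta_k^2>\Psi(\mu)\ge\Psi(\lambda_0)+\Psi(-\lambda_0)&=2k^2c^2\cosh(2\lambda_0)-2c^2-2\lambda_0^2\\
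&\ge2c^2\Omega_k^2+(4k^2c^2-2)\lambda_0^2 .
\end{aligned}
\end{equation}
This is impossible if $c\Omega_k\ge\Theta_k/\sqrt2$.

Now let $k\ge2$ and $c\Omega_k\ge\pi$. We have $(1+0.46\,\Omega_k/\pi)e^{0.46}<k$. Indeed, at $k=2$ the left side is less than $1.99$, and
for $k\ge2$ its derivative is less than $1$. Since $(1+\lambda_0/c)e^{\lambda_0}=k$, it follows that $\lambda_0>0.46$. The right side of
\eqref{last} then exceeds $2\pi^2+(4\pi^2-2)\cdot0.46^2>27.6$. But $\Theta_k^2\le(5\pi/3)^2<27.5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $a_n=c=a$ and $f_n(\xi)=\xi^k/(1+\xi^n)$ with $n>k$. From
\[
f_n'(\xi)=\frac{\xi^{k-1}\big(k-(n-k)\xi^n\big)}{(1+\xi^n)^2}
\]
we see that $(C_{f_n})(a)(b)$ holds, with $\zeta_n=(k/(n-k))^{1/n}$.

If $k\le2$ and $a\in I_k$, then (H) holds by Theorem \ref{thm1}(B)(i), and \eqref{S} holds by Proposition \ref{prop:S}. If $k>2$, then
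(H) holds for $a\le\pi/\Omega_k$ by Theorem \ref{thm1}(B)(ii). Condition \eqref{S} holds at $a=\pi/\Omega_k$, and hence in a neighborhood
of this value. In each case Theorems \ref{thm2}(B)(ii) and \ref{thm3} apply.
\end{proof}

For instance, for every sufficiently large $n$, the equation
\[
y'(t)=-2y(t)+b\,\frac{y^2(t-1)}{1+y^n(t-1)}
\]
has positive topological entropy for an open interval of values of $b$ near $d^*(2)$. The same proof gives Corollary \ref{cor}, with
the same intervals $I_k$, for the nonlinearities $f_n(\xi)=\xi^ke^{-\xi^n}$ considered in \cite{BKSZ}.

\end{document}
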